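# Exact equivalence and distance bounds for cosmological models with interacting components and mass-varying neutrinos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a spatially flat Universe in which scalar fields set the masses of dark matter and neutrinos, while baryons and radiation are uncoupled. Collodel and Kremer found numerically that the Wetterich and Anderson–Carroll couplings agree when the field varies slowly. We prove that, for any potential, field speed and number of fields, the expansion history is reproduced exactly by one field with exponential couplings. The two original models turn out to be strictly nested. We then determine which measured distances this class of models can reproduce. We derive inequalities, linear in the distances, which hold for every non-negative potential and assume nothing about the expansion between the measured red-shifts. At weak coupling we prove that they are also sufficient, so that the minimum coupling is given by a finite-dimensional convex problem.

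## 1 Introduction

Type Ia supernovae show that the expansion of the Universe is accelerating [1], and baryon acoustic oscillations (BAO) now suggest that the dark energy responsible for it evolves [2]. One candidate is a scalar field which controls the mass of dark matter, through an exponential as in the Wetterich model [3] or through a power law as in the Anderson and Carroll model [4]. The field may also control the neutrino masses [5]. Either interaction can imitate a phantom equation of state [6,7]. Collodel and Kremer [8] combined the two interactions. For a particular potential and a slowly varying field, they found numerically that both dark matter couplings give the same acceptable expansion history.

It is known that the expansion alone does not fix the interaction [9], and that potentials can be reconstructed from a chosen history [10,11]. The strongest general result we know is that of Sapone and Arratia [12]. For one field and fixed neutrino masses, they showed that a given function $H(z)$ requires a minimum coupling, whatever the potential. Their bound needs $H(z)$ back to recombination, although BAO and supernovae measure it only for $z\lesssim2.5$. For one and the same fit, their minimum ranges from 0.034 to 0.063 according to what is assumed at higher red-shift (their Table II). Inequalities for the measured distances themselves were obtained by Lewis and Chamberlain [13]. These concern uncoupled dark energy and are necessary conditions only. The unobserved interval matters, since Weiner [14] has traced the present tension to an excess in the distance accumulated there.

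In this paper we first replace the approximate equivalence of [8] by exact statements, and extend the bound of [12] to several fields and mass-varying neutrinos (Results 1–3). We then remove the need to know $H(z)$. Results 4 and 5 give conditions on finitely many distances which are necessary at any coupling and sufficient at weak coupling. The idea of a speed limit on the loss of mass is taken from [12], and the use of arc length in field space is familiar from inflation [15]. Units are such that $8\pi G=c=1$.

## 2 Field Equations

The metric is the flat Friedmann–Robertson–Walker one, with Hubble rate $H>0$. A prime denotes differentiation with respect to $x=\ln a=-\ln(1+z)$. We work on a finite interval $[x_*,x_N]$, where a star marks the initial time (recombination, in applications). Baryons and radiation obey $\rho_b\propto a^{-3}$ and $\rho_r\propto a^{-4}$.

Dark matter ($i=0$) and neutrinos ($i=1,2,3$) are collisionless, so their comoving momenta $k$ keep fixed distributions $\mu_i$. For dark matter $\mu_0$ is concentrated at $k=0$. For neutrinos $\mu_i$ is the Fermi–Dirac distribution, which replaces the phenomenological equations of state of [8]. Hence

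$$
\rho_i=\frac1{a^4}\int E\,d\mu_i,\qquad p_i=\frac1{a^4}\int\frac{k^2}{3E}\,d\mu_i,\qquad E=\sqrt{k^2+a^2m_i^2}. \tag{1}
$$

Writing $h_i=\rho_i+p_i$, differentiation gives the evolution equation used in [5,8],

$$
\rho_i'+3h_i=(\ln m_i)'\,(\rho_i-3p_i). \tag{2}
$$

We write $\rho$, $p$ and $h=\rho+p$ for the sums over baryons, radiation, dark matter and neutrinos. They are functions of $x$ and of the masses $m=(m_0,\dots,m_3)$, with two properties.

(a) *Both $h$ and $\rho-p$ increase with each mass.* Indeed, $E\pm k^2/(3E)$ increases with $E$ for $E\ge k$.

(b) *The function $\ln h$ is convex in the variables $\ln m_i$.* With $s=a^2m_i^2/k^2$, the integrand of $h_i$ is $k(4/3+s)(1+s)^{-1/2}$. The second derivative of its logarithm with respect to $\ln s$ is

$$
s\left[\frac{4/3}{(4/3+s)^2}-\frac1{2(1+s)^2}\right]>0 .
$$

For $k=0$ the logarithm is linear. Sums and integrals of log-convex functions are log-convex by Hölder's inequality.

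Dark energy consists of any number of scalar fields $\varphi$ with a positive definite kinetic metric. The potential $V(\varphi)$ and the masses $m_i(\varphi)$ are smooth. Let $\sigma(x)=\int_{x_*}^x|\varphi'|\,dx$ be the length travelled in field space. The Einstein equations are

$$
3H^2=\rho+\tfrac12H^2\sigma'^2+V,\qquad -2HH'=h+H^2\sigma'^2, \tag{3}
$$

or, equivalently,

$$
\sigma'^2=K(x,m)\equiv-\frac{2H'}{H}-\frac{h(x,m)}{H^2},\qquad V=3H^2+HH'-\tfrac12(\rho-p). \tag{4}
$$

We say that the couplings are *bounded by $\beta_i$* if $|\nabla\ln m_i|\le\beta_i$ along the trajectory. In that case

$$
m_i(x)\ge m_i^*\,e^{-\beta_i\sigma(x)}. \tag{5}
$$

For a single field, let $\psi$ be its displacement from the initial value, counted positive in the direction of decreasing dark matter mass. The Wetterich and Anderson–Carroll ($m_0\propto\varphi^n$) models are, respectively,

$$
m_0=m_0^*\,e^{-\beta\psi},\qquad m_0=m_0^*\left(1-\frac{\beta\psi}{n}\right)^{n}. \tag{6}
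$$

In the second case $\beta=|n/\varphi_*|$, and the first case is its limit $1/n=0$. The neutrino masses are $m_j^*e^{-\alpha\psi}$, and the parameters of [8] correspond to $\alpha>0$. We call the single-field model with $m_i=m_i^*e^{-\beta_i\psi}$ for all $i$ the *exponential model*.

The equation of motion of a single field is

$$
H(H\psi')'+3H^2\psi'+\frac{dV}{d\psi}+\sum_i\frac{d\ln m_i}{d\psi}(\rho_i-3p_i)=0. \tag{7}
$$

Wherever $\psi'\neq0$ it follows from (2) and (3), by differentiating the first equation in (3) and eliminating $HH'$ with the second.

## 3 Solutions

We begin with a way of constructing solutions with a prescribed expansion.

**Lemma.** *Let $H(x)>0$ be smooth, and let $\tilde m_i(\psi)$ be smooth, positive and non-increasing for $\psi\ge0$. Suppose that a non-decreasing $C^1$ function $\sigma$, with $\sigma(x_*)=0$, satisfies*

$$
\sigma'^2\le K\big(x,\tilde m(\sigma)\big),\quad\text{strictly for }x>x_*. \tag{8}
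$$

*Then the single-field model with masses $\tilde m_i$ has, for a suitable single-valued potential, a solution with this $H$ and with $\psi\ge\sigma$.*

To prove it, put $F(x,\psi)=\sqrt{\max\{K(x,\tilde m(\psi)),0\}}$. This function is continuous and bounded, and by (a) it is non-decreasing in $\psi$. Define

$$
\psi_0=\sigma,\qquad \psi_{l+1}(x)=\int_{x_*}^xF\big(y,\psi_l(y)\big)\,dy .
$$

By (8), $\psi_1\ge\psi_0$. The sequence therefore increases, and it converges to a solution $\psi\ge\sigma$ of $\psi'=F(x,\psi)$.

For $x>x_*$ we have $\psi'^2=K(x,\tilde m(\psi))>0$, so $\psi$ is smooth and invertible there. The second equation in (4) then defines $V$ as a function of $\psi$. Equations (3) hold by construction, and (7) follows. The potential is continuous at $\psi=0$ and smooth for $\psi>0$. It is also smooth at $\psi=0$ if $K>0$ initially. ∎

In Results 1 and 2 we assume that the fields do not stay at rest during an initial interval, so that $\sigma>0$ for $x>x_*$.

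**Result 1.** *Take a solution with any number of fields, any potential, and couplings bounded by $\beta_i$. Its $H(z)$ is reproduced exactly by the exponential model with the same initial masses and any couplings $\tilde\beta_0>\beta_0$, $\tilde\beta_j\ge\beta_j$. At each time the new potential is at least as large as the old one.*

By (5), $\tilde m_i(\sigma)\le m_i(x)$, strictly for $i=0$ and $x>x_*$. Property (a) and (4) give (8), and the Lemma applies. Since $\tilde m_i(\psi)\le\tilde m_i(\sigma)\le m_i(x)$, property (a) and (4) also give $\tilde V\ge V$. ∎

Thus oscillations, additional fields and other coupling functions produce no new expansion histories. We next compare the two models in (6).

**Result 2.** *Let A and B be two models (6) with the same $\beta>0$, $\alpha\ge0$ and initial masses, and with $1/n_B>1/n_A$.*

*(i) Every history of A is exactly a history of B, with another potential, for as long as the dark matter mass of B stays positive.*

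*(ii) Suppose that a solution of B has $\psi'>0$ on $[x_*,x_r)$ and $\psi'(x_r)=0$. Then no potential allows A to reproduce its $H$ on $[x_*,x_r]$.*

We have $d\ln m_0/d\psi=-\beta/(1-\beta\psi/n)$, so $m_0^B(\psi)<m_0^A(\psi)$ for $\psi>0$. For $n>0$ we continue the mass by zero beyond $\psi=n/\beta$. Any solution of A has $\psi_A\le\sigma_A$, whence

$$
m^A(\psi_A)\ge m^A(\sigma_A)\ge m^B(\sigma_A). \tag{9}
$$

The proof of the Lemma now gives (i), up to the time at which the mass vanishes.

For (ii), suppose that A has the same $H$. By (9), $\sigma_A'\le F_B(x,\sigma_A)$, while $\psi_B'=F_B(x,\psi_B)$. The function $F_B$ is locally Lipschitz near the graph of $\psi_B$ for $x<x_r$, because it is positive there. The comparison principle for ordinary differential equations gives $\sigma_A\le\psi_B$. At $x_r$ we then find

$$
\sigma_A'^2=K\big(x_r,m^A(\psi_A)\big)\le K\big(x_r,m^A(\psi_B)\big)<K\big(x_r,m^B(\psi_B)\big)=0,
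$$

which is impossible. ∎

The Anderson–Carroll model therefore contains the Wetterich model for $n>0$, and is contained in it for $n<0$. The logarithms of the two masses differ by $\beta^2\psi^2/(2n)+O(\psi^3)$, which explains the agreement found in [8] for small excursions. The role of a field coming to rest was noticed, for constant couplings, in [12].

We now ask how much the neutrinos can relieve the dark matter coupling. Define

$$
G(x)=a^3\Big[-2HH'-\rho_b-\tfrac43\rho_r-\sum_{j\ge1}h_j(x,0)\Big],\qquad M=a^3\rho_0 ,
$$

where $h_j(x,0)$ is the value for massless neutrinos.

**Result 3.** *Let $\bar G$ be the maximum of $G$ on $[x_*,x]$. For any potential, any number of fields and any neutrino couplings,*

$$
\frac{\beta_0}{2}\int_{x_*}^x\sqrt{\frac{\bar G}{a^3H^2}}\;dx\ \ge\ \operatorname{arcosh}\sqrt{\frac{\bar G}{G(x)}}-\operatorname{arcosh}\sqrt{\frac{\bar G}{M_*}} . \tag{10}
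$$

By (3) and (a), $M+a^3H^2\sigma'^2\le G$. Take $\bar G$ slightly above the maximum and put $M=\bar G/\cosh^2\theta$ with $\theta>0$. The inequality $|M'|\le\beta_0M\sigma'$ then implies $2|\theta'|\le\beta_0\sqrt{\bar G/(a^3H^2)}$. We integrate, use $M(x)\le G(x)$, and let $\bar G$ decrease to the maximum. ∎

The bound is optimal in the limit of cold neutrinos. Let their initial density be $f_\nu$ times that of dark matter. Consider a history with $G=(1+f_\nu)M_*$, which is ΛCDM, followed by a rapid drop to $(1+f_\nu-\Delta)M_*$ with $\Delta>f_\nu$. Before the drop, the exponential model has the solution

$$
\int_0^\psi\frac{d\psi}{\sqrt{1+f_\nu-e^{-\beta_0\psi}-f_\nu e^{-\alpha\psi}}}=\int_{x_*}^x\sqrt{\frac{M_*}{a^3H^2}}\,dx\equiv T .
$$

As $\alpha\to\infty$, dominated convergence gives equality in the bound on $\theta'$. If (10) holds strictly, then for large $\alpha$ and a short drop the masses have fallen far enough for $K$ to stay positive. For small $\Delta$, the threshold is

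$$
\beta_0\simeq\frac2T\left(\sqrt\Delta-\sqrt{f_\nu}\right).
$$

With fixed neutrino masses the same history requires $2\sqrt\Delta/T$, which is the estimate (19) of [12]. The neutrinos thus enter through the square root of their abundance: $f_\nu=0.005$ and $\Delta=0.05$ lower the threshold by about 30%. Thermal momenta weaken this effect, while (10) remains valid.

We turn to the main question, in which $H(z)$ is unknown. At times $x_*=x_0<x_1<\dots<x_N$ we are given only the values $D_H(z_j)=1/H(x_j)$ and the distance intervals

$$
\chi_j=D_M(z_{j-1})-D_M(z_j)=\int_{x_{j-1}}^{x_j}\frac{dx}{aH}.
$$

The initial densities and masses are regarded as fixed. As a reference we take the ΛCDM history $3\bar H^2=\rho(x,m^*)+\Lambda$, with any $\Lambda$ for which $\bar H>0$. Bars on $h$ and $\chi_j$ refer to this history. We define

$$
R=\frac{\bar H}{H},\qquad \kappa=\frac{\bar h}{\bar H^2}=-\frac{2\bar H'}{\bar H},\qquad \gamma=\frac1{\bar h}\sum_i\beta_i\,\frac{\partial h_i}{\partial\ln m_i}\bigg|_{m^*}. \tag{11}
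$$

For cold matter, $\gamma$ is the mean coupling weighted by density. Inequality (5), together with (a) and (b), gives

$$
h\ge\bar h\,e^{-\gamma\sigma}. \tag{12}
$$

A *weight* is a function which on each interval $(x_{j-1},x_j)$ has the form

$$
\lambda(x)=\bar H^2\left(A_j+C_j\int_{x_{j-1}}^x\frac{dx}{a\bar H^3}\right).
$$

The weights form a vector space of dimension $2N$, and they satisfy $\lambda'+\kappa\lambda=C_j/(a\bar H)$. To each weight we associate

$$
L(\lambda)=2\sum_{j=1}^N\Big\{C_j(\chi_j-\bar\chi_j)-\big[\lambda\,(R-1)\big]_{x_{j-1}}^{x_j}\Big\}, \tag{13}
$$

using one-sided values of $\lambda$. This quantity depends only on the data, and it is linear in their departures from the reference.

Finally, let $v$ be an upper bound on $\sigma'$. If $V\ge0$, then (3) allows us to take $v=\sqrt6$. Put

$$
\hat\gamma=\frac{2\left(e^{\gamma v(x-x_*)/2}-1\right)}{v(x-x_*)},\qquad P(x)=\int_x^{x_N}\kappa\hat\gamma\lambda\,dx,\qquad W(\xi)=2\kappa\left[1-\Big(1-\frac{\xi^2}{3\kappa}\Big)_+^{3/2}\right],
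$$

where the subscript $+$ denotes the positive part.

**Result 4.** *Every solution with $\sigma'\le v$ and couplings bounded by $\beta_i$ satisfies, for every weight $\lambda\ge0$,*

$$
L(\lambda)\ \le\ \int_{x_*}^{x_N}\max_{0\le\xi\le v}\big[P\xi-\lambda W(\xi)\big]\,dx\ \le\ \int_{x_*}^{x_N}\frac{P^2}{4c_v\lambda}\,dx,\qquad c_v=\min\Big\{\frac23,\frac{2\kappa}{v^2}\Big\}. \tag{14}
$$

Here $P^2/\lambda$ is read as $0$ where $P=\lambda=0$, and as $+\infty$ where $\lambda=0<P$.

For the proof, note that

$$
C_j(\chi_j-\bar\chi_j)=\int_{x_{j-1}}^{x_j}(\lambda'+\kappa\lambda)(R-1)\,dx .
$$

Integration by parts turns (13) into $L=\int2\lambda[\kappa(R-1)-R']\,dx$. From (3) and (11) we have $2R'/R=\sigma'^2-\kappa+\kappa R^2h/\bar h$. We obtain the exact identity

$$
L(\lambda)=\int_{x_*}^{x_N}\lambda\left[(3\kappa-\sigma'^2)R-\kappa\frac{h}{\bar h}R^3-2\kappa\right]dx. \tag{15}
$$

The unknown function $R$ can now be eliminated point by point. For $B>0$, the maximum of $AR-BR^3$ over $R\ge0$ is $\frac23A_+\sqrt{A_+/(3B)}$. By (12), the bracket in (15) is therefore at most

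$$
\big(2\kappa-W(\sigma')\big)e^{\gamma\sigma/2}-2\kappa\ \le\ 2\kappa\big(e^{\gamma\sigma/2}-1\big)-W(\sigma')\ \le\ \kappa\hat\gamma\sigma-W(\sigma').
$$

The last step uses the convexity of the exponential on $0\le\sigma\le v(x-x_*)$.

Since $\sigma(x_*)=0$ and $P(x_N)=0$, we have $\int\lambda\kappa\hat\gamma\sigma\,dx=\int P\sigma'\,dx$. This proves the first inequality in (14). The second follows from $W(\xi)\ge\min\{\frac23\xi^2,2\kappa\}\ge c_v\xi^2$ on $[0,v]$. ∎

If a datum is not measured, one uses weights for which its coefficient in (13) vanishes. If nothing is known about the neutrino couplings, one takes massless neutrinos in the reference, since (5) then holds trivially. For zero coupling the right side of (14) vanishes. The choice $N=1$, $\lambda(x_*)=0$, $R(x_1)=1$ then gives $\chi_1\le\bar\chi_1$, an inequality of the kind found in [13].

The next result shows that at weak coupling there are no further restrictions. Choose $\Lambda$ so that $R(x_N)=1$, and assume $\Lambda>0$. Write $\beta_i=\eta b_i$, with fixed $b_0>0$ and $b_j\ge0$, so that $\gamma=\eta\gamma_b$. For $\lambda\ge0$ define

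$$
P_b=\int_x^{x_N}\kappa\gamma_b\lambda\,dx,\qquad Q(\lambda)=\frac14\int_{x_*}^{x_N}\frac{P_b^2}{\lambda}\,dx . \tag{16}
$$

The function $Q$ is convex and homogeneous of degree one. It is bounded away from zero on weights of unit norm, because $4Q\ge(\int P_b\,dx)^2/\int\lambda\,dx$.

**Result 5.** *Let the departures $\chi_j-\bar\chi_j$ and $R(x_{j-1})-1$ be $\varepsilon^2$ times fixed numbers, so that $L=\varepsilon^2\ell$. Let $\eta_{\min}$ be the infimum of the values of $\eta$ for which some model with $V\ge0$ and couplings bounded by $\eta b_i$ reproduces these data exactly. Then*

$$
\lim_{\varepsilon\to0}\frac{\eta_{\min}^2}{\varepsilon^2}=S\equiv\sup\big\{\ell(\lambda):\ \lambda\ge0,\ Q(\lambda)\le1\big\}<\infty. \tag{17}
$$

*For every $S'>S$ and all sufficiently small $\varepsilon$, the data are reproduced exactly by the exponential model with $\eta^2=S'\varepsilon^2$ and a smooth positive potential.*

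Finiteness of $S$ follows from the lower bound on $Q$.

*Necessity.* Fix $\lambda\ge0$ with $Q(\lambda)<\infty$. As $\eta\to0$ we have $P=\eta P_b[1+O(\eta)]$. The maximum in (14) is attained at $\xi\le P/(c_v\lambda)$, and $W=\xi^2+O(\xi^4)$. Hence the middle term of (14), divided by $\eta^2$, tends to $Q(\lambda)$, with the last term providing domination. If the data are reproduced with $\eta^2\le S''\varepsilon^2$ along a sequence $\varepsilon\to0$, then $\ell(\lambda)\le S''Q(\lambda)$ for all such $\lambda$. This means $S''\ge S$.

*Sufficiency.* Put $\eta^2=S'\varepsilon^2$ and $\ell_0=\ell/S'$. Then $\ell_0(\lambda)<Q(\lambda)$ for every non-zero weight $\lambda\ge0$. Let $\mathcal C$ be the set of linear functionals on weights of the form

$$
\lambda\mapsto\int_{x_*}^{x_N}\lambda\left(\kappa\gamma_b\zeta-\zeta'^2-\omega\right)dx, \tag{18}
$$

where $\zeta$ and $\omega$ are smooth, $\zeta(x_*)=0$, $\zeta'\ge0$ and $\omega>0$. This set is convex, since a combination with coefficients $\theta_l$ is represented by

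$$
\zeta=\sum_l\theta_l\zeta_l,\qquad \omega=\sum_l\theta_l\left(\omega_l+\zeta_l'^2\right)-\zeta'^2>0. \tag{19}
$$

After integration by parts, (18) equals $\int(P_b\zeta'-\lambda\zeta'^2-\lambda\omega)\,dx$. For $\lambda\ge0$ its supremum over $\mathcal C$ is $Q(\lambda)$. It is approached by letting $\omega\to0$ and taking for $\zeta'$ smooth approximations to truncations of $P_b/(2\lambda)$. If $\lambda$ is negative somewhere, the supremum is infinite, as one sees by making $\omega$ large there.

If $\ell_0$ were not an interior point of $\mathcal C$, the supporting hyperplane theorem would give a non-zero weight with $\ell_0(\lambda)\ge\sup_{\mathcal C}$. We have just excluded this. So $\ell_0$ lies in the interior of a simplex with vertices in $\mathcal C$. Through (19), each point $y$ of this simplex is represented by a pair $(\zeta,\omega)$ which depends continuously on $y$.

For each $y$, define $H_y$ by the linear equation

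$$
-(H_y^2)'=h\big(x,\,m_i^*e^{-\eta^2b_i\zeta}\big)+\eta^2\left(\zeta'^2+\omega\right)H_y^2,\qquad H_y(x_N)=\bar H(x_N). \tag{20}
$$

Its solution is positive. Uniformly in $y$, we have $R=1+O(\eta^2)$ and $h/\bar h=1-\eta^2\gamma_b\zeta+O(\eta^4)$. Identity (15) holds for $H_y$ with $\sigma'^2$ replaced by $\eta^2(\zeta'^2+\omega)$. Since $3R-R^3-2=-(R-1)^2(R+2)=O(\eta^4)$, the functional (13) of $H_y$ satisfies

$$
L_y/\eta^2=y+O(\eta^2).
$$

For small $\eta$, the continuous map $y\mapsto\ell_0+y-L_y/\eta^2$ therefore sends a fixed closed ball around $\ell_0$, inside the simplex, into itself. By Brouwer's theorem it has a fixed point, at which $L_y=\eta^2\ell_0=\varepsilon^2\ell$.

The functional $L$ determines the data. A weight supported on one interval with $C_j=0$ gives $R(x_{j-1})$ from $R(x_j)$, and one with $C_j\ne0$ then gives $\chi_j$. Starting from $R(x_N)=1$, we conclude that $H_y$ reproduces all the data exactly.

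By (20), the function $\sigma=\eta\zeta$ satisfies (8) strictly on the whole interval for the exponential model. The Lemma supplies a solution with this $H_y$ and a smooth potential. Its masses do not exceed their initial values, so (4) and (a) give $V\ge\Lambda-O(\eta^2)>0$. ∎

The optimization in (17) has only $2N$ variables, although it covers all potentials, all numbers of fields and all interpolations of $H(z)$.

As an example in closed form, take $N=1$ and neglect radiation and neutrinos. Suppose that $H(x_1)$ has its pure dust value, so that $\Lambda=0$ and $\kappa=3$. Then $\gamma=f_c\beta_0$, where $f_c$ is the dark matter fraction of the dust.

Choose $\lambda=1/(7a\bar H)$, for which $C_1=1/2$, and put $s=(a/a_1)^{1/2}$. Then

$$
P\le\frac{6\,\hat\gamma(x_1)\,(1-s)}{7a_1\bar H(x_1)},\qquad \bar\chi_1=\frac{2(1-s_*)}{a_1\bar H(x_1)} .
$$

For $V\ge0$ we have $c_v=2/3$, and (14) becomes

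$$
\frac{\chi_1-\bar\chi_1}{\bar\chi_1}\le\frac1{1-s_*}\left[\frac{s_*(1-R_*)}{7}+\frac{27}{14}\,\hat\gamma(x_1)^2\Big(\frac1{s_*}-s_*+2\ln s_*\Big)\right]. \tag{21}
$$

For $z_*=1090$, $z_1=2.33$ and $R_*=1$, the right side is about $25\,\hat\gamma(x_1)^2$. With $f_c=0.84$, a distance excess of 0.3% requires $\beta_0>0.012$, whatever happens between the two red-shifts. These numbers are only illustrative, and a comparison with observations should use the full reference history in (14).

## 4 Conclusions

The agreement between the Wetterich and Anderson–Carroll models found in [8] extends to an exact statement which needs no slowly varying field, provided that the potential may be changed. One field with exponential couplings reproduces the expansion of any model with smaller couplings. At equal initial coupling the two original models are nested, and a field that comes to rest shows that the inclusion is strict.

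The distances accessible to this class of models obey the inequalities (14). Unlike the bound of [12], they require no template for $H(z)$, and they allow several fields and mass-varying neutrinos. They extend the conditions of [13] to interacting dark energy. They are also complete at weak coupling, where (17) gives the minimum coupling and a single field with a positive potential reproduces the data for any coupling above it.

Necessity holds at every coupling, but sufficiency has been proved only in the weak-coupling limit. The potentials are reconstructed and may be finely tuned. All results concern the homogeneous background, so perturbations may distinguish or exclude models which are equivalent here. No fit to data has been made.
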